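\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Lone}{\mathbf{L}^1}
\newcommand{\Cc}{\mathbf{C}^\infty_c}
\newcommand{\Dom}{\mathcal{D}}
\newcommand{\Ran}{\mathcal{R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\step}[1]{\medskip\noindent\textbf{Step #1.}}
\DeclareMathOperator{\sign}{sign}

\title{\bf A Short Proof of the Vanishing Viscosity Limit\\
for Conservation Laws with Discontinuous Flux}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Guerra and Shen proved that the viscous approximations of a scalar
conservation law, whose flux jumps at one point, converge strongly to a
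contractive semigroup of weak solutions. Their theorem requires no
convexity, nondegeneracy or crossing condition. We give a short proof of the
full result. Two solutions of the resolvent equation, with unrelated
viscosities, are compared directly by means of two constant barriers supplied
by the intermediate value theorem. The limit never has to be characterized,
so no entropy inequality, trace or jump condition is used. Beyond basic real
analysis, the proof relies only on the Crandall--Liggett generation theorem.
\end{abstract}

\section{Introduction}

We study the limit as $\ve\to0$ of the solutions to
\begin{equation}\label{eq:visc}
u_t+f(x,u)_x=\ve u_{xx},\qquad u(0,x)=\bar u(x),
\end{equation}
which regularize the conservation law
\begin{equation}\label{eq:cl}
u_t+f(x,u)_x=0,\qquad u(0,x)=\bar u(x).
\end{equation}
The initial data are taken in
\[
D\doteq\{w\in\Lone(\R):\ 0\le w\le1\},
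\]
and the following hypothesis is in force throughout the paper.
\begin{itemize}
\item[\textbf{f)}] One has $f(x,\omega)=f_l(\omega)$ for $x\le0$ and
$f(x,\omega)=f_r(\omega)$ for $x>0$, where $f_l,f_r:\R\to\R$ are Lipschitz
continuous with constant $L$ and
\[
f_l(0)=f_r(0)=0,\qquad f_l(1)=f_r(1).
\]
\end{itemize}
This is hypothesis \textbf{f1)} of Guerra and Shen~\cite{GS}, except that
$f_l$ and $f_r$ need not be smooth. The main theorem of~\cite{GS} states that
the semigroups $S^\ve_t$ of~\eqref{eq:visc} converge on $D$, in $\Lone(\R)$
and uniformly for bounded $t$, to a contractive semigroup $S_t$ of weak
solutions to~\eqref{eq:cl}, generated by the limit of the viscous resolvents.
Our aim is a simpler proof of this result, which is Theorem~\ref{th:main}
below.

\medskip

Problems such as~\eqref{eq:cl} model flow in porous media, sedimentation and
road traffic; see~\cite{Diehl,GR} for early work. One flux may admit many
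contractive semigroups~\cite{AKR}, so the difficulty is to show that all
sequences $\ve_n\to0$ select the same one. The proofs known to us first
derive an admissibility condition for the limits, and then prove that
admissible solutions are unique. They are of three kinds.
\begin{itemize}
\item The theory of the vanishing viscosity germ~\cite{AKR0,AKR,AM} combines
Kruzhkov's doubling of variables~\cite{Kru} with strong traces at the
interface and a dissipativity property of the admissible pairs of traces.
Mitrovi\'c~\cite{Mit} has recently treated degenerate fluxes and general
interfaces in several dimensions, using also Panov's compactness theory and
Young measures.
\item The primitive of $u$ solves a Hamilton--Jacobi equation with a Kirchhoff
condition at the origin. Lions and Souganidis~\cite{LS1,LS2} proved
convergence for such problems through viscosity solutions, combining the
classical comparison argument with an analysis of the one-sided slopes at the
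junction. Convergence of primitives gives only weak convergence of $u$.
Bressan, Guerra and Shen~\cite{BGS}, who build on~\cite{GS} to treat
regulated fluxes, also compare primitives.
\item The semigroup method~\cite{And,Cra} reduces the problem to an ordinary
differential equation. This is the route of~\cite{GS}. There one proves a
maximum principle and a BV bound for the viscous resolvent, derives an entropy
inequality with a Dirac mass at the origin, extracts four jump conditions from
it, and compares the jumps of two limits case by case.
\end{itemize}

We keep the semigroup framework of~\cite{GS}, but use no admissibility
condition. In terms of the total flux $F=f(x,u)-\ve u'$, the resolvent
equation becomes the system
\[
\ve u'=f(x,u)-F,\qquad \lambda F'=w-u .
\]
The direction in which $u$ can cross a level $k$ is given by the sign of
$f(x,k)-F$, \emph{whatever the value of} $\ve$. Suppose that two sequences of
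solutions $u_n,v_n$ have different limits, and let $x_0$ be a maximum point of
the difference of the limit fluxes. One constant barrier, on the left of
$x_0$, forces $u_n(x_0)<v_n(x_0)$. Another one, on the right, forces
$u_n(x_0)>v_n(x_0)$. This contradiction is the whole uniqueness proof, and it
is the same whether or not $x_0$ is the interface.

Several ingredients are borrowed. Looking at a maximum of the difference of
primitives is standard for Hamilton--Jacobi equations. The choice of an
intermediate flux value, and of a state attaining it on each side, occurs in
the elementary lemma of Lions and Souganidis~\cite{LS2}. The sign rule above
is the classical one for viscous profiles, and underlies the interface
conditions in~\cite{AKR,Diehl}. What appears to be new is their direct
application to two viscous solutions, before the limit is taken. We also
shorten the two preliminary steps. A single fixed point argument gives
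existence, contractivity and the invariance of $D$ for the viscous resolvent,
and a translation estimate gives compactness for every $w\in D$.

\medskip

Section~\ref{sec:rev} recalls the generation theorem. In
Section~\ref{sec:res} we construct the viscous resolvent $J^\ve_\lambda$.
Section~\ref{sec:lim}, the core of the paper, proves its convergence as
$\ve\to0$. The convergence of the semigroups is deduced in
Section~\ref{sec:sg}, and Section~\ref{sec:rem} contains two remarks.

\section{Review on the generation of contractive semigroups}\label{sec:rev}

Let $X$ be a Banach space. By a contraction we mean a map with Lipschitz
constant at most $1$. An operator $A:\Dom(A)\subset X\to X$ is
\textbf{accretive} if
\begin{equation}\label{eq:accr}
\|u_1-u_2\|\le\|u_1-u_2+\lambda(Au_1-Au_2)\|
\qquad\text{for all }u_1,u_2\in\Dom(A),\ \lambda>0 .
\end{equation}
Equivalently, each \textbf{resolvent} (or backward Euler operator)
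$J_\lambda=(I+\lambda A)^{-1}$ is a well defined contraction on the range
$\Ran(I+\lambda A)$. We use \cite[Theorem~I]{CL}, together with two estimates
established in its proof.

\begin{theorem}[Crandall--Liggett]\label{th:CL}
Let $A$ be accretive, with $\overline{\Dom(A)}\subset\Ran(I+\lambda A)$ for
all $\lambda>0$. Then the limit
\begin{equation}\label{eq:exp}
S_tu\doteq\lim_{n\to\infty}(J_{t/n})^nu
\end{equation}
exists for all $u\in\overline{\Dom(A)}$ and $t>0$. With $S_0=I$, it defines a
continuous semigroup of contractions on $\overline{\Dom(A)}$, called the
semigroup generated by $A$. For $u\in\Dom(A)$,
\begin{equation}\label{eq:CL}
\|S_tu-(J_{t/n})^nu\|\le\frac{2t}{\sqrt n}\,\|Au\|,\qquad
\|S_tu-S_su\|\le2|t-s|\,\|Au\| .
\end{equation}
\end{theorem}

By the first estimate and density, the limit~\eqref{eq:exp} is uniform for
bounded $t$. Taking $n=\lceil s/\lambda\rceil$ and $t=n\lambda$, we obtain
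\begin{equation}\label{eq:euler}
\lim_{\lambda\to0}(J_\lambda)^{\lceil s/\lambda\rceil}u=S_su
\qquad\text{for all }u\in\overline{\Dom(A)},\ s>0 .
\end{equation}

\section{The resolvent equation with positive viscosity}\label{sec:res}

From now on $\|\cdot\|$ is the norm of $\Lone=\Lone(\R)$. For $\ve>0$ let
\[
A^\ve u\doteq[f(x,u)-\ve u_x]_x,\qquad
\Dom(A^\ve)\doteq\{u\in\Lone:\ [f(x,u)-\ve u_x]_x\in\Lone\},
\]
with derivatives in the sense of distributions. If
$u\in\Cc(\R\setminus\{0\})$, then $x\mapsto f(x,u(x))$ is Lipschitz
continuous with compact support. Hence $u\in\Dom(A^\ve)$ and
\begin{equation}\label{eq:smooth}
\|A^\ve u\|\le L\|u'\|+\ve\|u''\| .
\end{equation}
In particular $\Dom(A^\ve)$ is dense in $\Lone$. The resolvent equation is
\begin{equation}\label{eq:res}
u+\lambda[f(x,u)-\ve u_x]_x=w .
\end{equation}
As in~\cite{GS}, we solve it by convolution with an exponential kernel. We
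first add a large multiple of $u$ to both sides. As in the Lax--Friedrichs
scheme, this makes the fixed point map monotone; for the link between
monotonicity and contractivity, compare~\cite{CT}.

\begin{lemma}\label{lem:res}
For all $\ve,\lambda>0$ and $w\in\Lone$, equation~\eqref{eq:res} has a unique
solution $u=J^\ve_\lambda w$ in $\Lone$. The map $J^\ve_\lambda$ is a
contraction on $\Lone$, with $J^\ve_\lambda0=0$ and
$J^\ve_\lambda(D)\subset D$.
\end{lemma}

\begin{proof}
Choose $\kappa>0$ so large that
$M\doteq\lambda\ve\kappa^2-1\ge\lambda\kappa L$, and write~\eqref{eq:res} as
\[
(1+M)(u-\kappa^{-2}u_{xx})=w+Mu-\lambda f(x,u)_x .
\]
The operator $1-\kappa^{-2}\partial_x^2$ is inverted by convolution with
$K(x)=\frac\kappa2e^{-\kappa|x|}$, and $K'=-\kappa\sign(x)K$. For
$u\in\Lone$, equation~\eqref{eq:res} is thus equivalent to $u=T_wu$, where
\begin{equation}\label{eq:T}
(T_wu)(x)\doteq\frac1{1+M}\int_\R K(x-y)
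\Big[w(y)+Mu(y)+\lambda\kappa\sign(x-y)f(y,u(y))\Big]\,dy .
\end{equation}
Given $u_1,u_2\in\Lone$, set $p=M(u_1-u_2)$ and
$q=\lambda\kappa[f(\cdot,u_1)-f(\cdot,u_2)]$. Then $|q|\le|p|$, so
$\frac12|p+q|+\frac12|p-q|=|p|$. Since $K$ has mass $\frac12$ on each half
line, integration in $x$ gives
\begin{equation}\label{eq:Tlip}
(1+M)\|T_{w_1}u_1-T_{w_2}u_2\|\le\|w_1-w_2\|+M\|u_1-u_2\| .
\end{equation}
Hence $T_w$ is a strict contraction on $\Lone$ and has a unique fixed point,
which is $0$ if $w=0$. For fixed points $u_i=T_{w_i}u_i$,
inequality~\eqref{eq:Tlip} reads $\|u_1-u_2\|\le\|w_1-w_2\|$.

Finally, let $u,w\in D$. The maps
$\omega\mapsto M\omega\pm\lambda\kappa f(y,\omega)$ are nondecreasing, so
by~\textbf{f)} the bracket in~\eqref{eq:T} lies between $0$ and
$1+M+\lambda\kappa\sign(x-y)f_l(1)$. As $K$ is even, $0\le T_wu\le1$. Thus
$T_w$ preserves the closed set $D$, which therefore contains its fixed point.
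\end{proof}

By Lemma~\ref{lem:res} and Theorem~\ref{th:CL}, $A^\ve$ is accretive and
generates a semigroup of contractions $S^\ve_t$ on $\Lone$, which leaves $D$
invariant. We next integrate the resolvent equation once.

\begin{lemma}\label{lem:ode}
Let $w\in D$, $u=J^\ve_\lambda w$ and
\begin{equation}\label{eq:F}
F(x)\doteq\frac1\lambda\int_{-\infty}^x(w-u)\,dy .
\end{equation}
Then $F(\pm\infty)=0$, the function $u$ is continuous, and its one-sided
derivatives satisfy
\begin{equation}\label{eq:ode}
\ve u'(x\pm)=f(x\pm,u(x))-F(x)\qquad\text{for every }x\in\R .
\end{equation}
\end{lemma}

\begin{proof}
By~\eqref{eq:res}, $f(x,u)-\ve u_x=F+C$ for some constant $C$. After
convolution with a mollifier, the left hand side is integrable, while the
right hand side tends to $C$ at $-\infty$ and to $F(+\infty)+C$ at $+\infty$.
Hence $C=F(+\infty)=0$. Now $\ve u_x=f(x,u)-F$ is bounded, so $u$ is
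continuous. The same identity then shows that $u$ is $\mathbf C^1$ on
$]-\infty,0]$ and on $[0,+\infty[$, and gives~\eqref{eq:ode}.
\end{proof}

\section{The vanishing viscosity limit for the resolvents}\label{sec:lim}

In this section $\lambda>0$ is fixed. To obtain compactness we compare $u$
with its translates, as is classical for fluxes independent of
$x$~\cite{Cra,Kru}. We integrate over the intervals where the difference has
one sign, as in the maximum principle of~\cite{GS}. The interface contributes
little because $F$ is Lipschitz continuous, uniformly in $\ve$.

\begin{lemma}\label{lem:comp}
For every $w\in D$, the set $\{J^\ve_\lambda w:\ 0<\ve\le1\}$ is relatively
compact in $\Lone$.
\end{lemma}

\begin{proof}
Let $u,F$ be as in Lemma~\ref{lem:ode}. For $h>0$ write
$\Delta g(x)=g(x+h)-g(x)$. We claim that
\begin{equation}\label{eq:transl}
\|\Delta u\|\le\|\Delta w\|+3h .
\end{equation}
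Let $]\alpha,\beta[$ be a connected component of the open set
$\{x\notin[-h,0]:\ \Delta u(x)\ne0\}$, and let $\sigma$ be the sign of
$\Delta u$ on it. Since $\Delta u=\Delta w-\lambda(\Delta F)'$,
\[
\int_\alpha^\beta|\Delta u|\,dx\le\int_\alpha^\beta|\Delta w|\,dx
+\lambda\sigma\Delta F(\alpha)-\lambda\sigma\Delta F(\beta).
\]
An infinite endpoint contributes zero. At a finite endpoint
$x\notin\{-h,0\}$ we have $u(x+h)=u(x)$, with $x$ and $x+h$ on the same side
of the origin, so~\eqref{eq:ode} gives $\Delta F(x)=-\ve(\Delta u)'(x)$.
Moreover $\sigma(\Delta u)'(x)\ge0$ if $x=\alpha$, and
$\sigma(\Delta u)'(x)\le0$ if $x=\beta$. The contribution of such an endpoint
is therefore nonpositive. Each of the points $-h$ and $0$ is an endpoint of at
most one component, and contributes at most $\lambda|\Delta F|\le h$, because
$|w-u|\le1$. Summing over the components and adding
$\int_{-h}^0|\Delta u|\,dx\le h$, we get~\eqref{eq:transl}.

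Next, for $R\ge1$ take a smooth $\psi:\R\to[0,1]$, equal to $0$ on $[-R,R]$
and to $1$ outside $[-2R,2R]$, with $|\psi'|,|\psi''|\le C/R$ for an absolute
constant $C$. Multiply $u=w-\lambda F'$ by $\psi$ and integrate by parts. Since
$\|u\|\le\|w\|$ and $\ve\le1$,
\[
\int_{|x|>2R}u\,dx
\le\int_\R\Big(w\psi+\lambda f(x,u)\psi'+\lambda\ve u\psi''\Big)dx
\le\int_{|x|>R}w\,dx+\frac{C\lambda(L+1)\|w\|}{R}.
\]
This bound and~\eqref{eq:transl} do not depend on $\ve$, so the
Kolmogorov--Riesz compactness criterion applies.
\end{proof}

We come to the main step.

\begin{theorem}\label{th:res}
For every $w\in D$ the limit $J_\lambda w\doteq\lim_{\ve\to0}J^\ve_\lambda w$
exists in $\Lone$. The map $J_\lambda:D\to D$ is a contraction, and
$u=J_\lambda w$ solves $u+\lambda f(x,u)_x=w$ in the sense of distributions.
\end{theorem}

\begin{proof}
Once the limit exists, its properties follow by letting $\ve\to0$ in
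Lemma~\ref{lem:res} and in~\eqref{eq:res}. By Lemma~\ref{lem:comp} it is
enough to prove that $u=v$ whenever
\[
u_n\doteq J^{\ve_n}_\lambda w\to u,\qquad
v_n\doteq J^{\mu_n}_\lambda w\to v\qquad\text{in $\Lone$ and a.e.},
\]
with $\ve_n,\mu_n\to0$.

\step1 Define $F_n,G_n,F,G$ from $u_n,v_n,u,v$, respectively, by
formula~\eqref{eq:F}. Then $F_n\to F$ and $G_n\to G$ uniformly, so $F$ and $G$
vanish at $\pm\infty$. Passing to the limit in~\eqref{eq:ode} in the sense of
distributions, and differentiating~\eqref{eq:F}, we find
\begin{equation}\label{eq:FG}
f(x,u)=F,\qquad f(x,v)=G,\qquad \lambda(F-G)'=v-u\qquad\text{a.e.}
\end{equation}
Suppose that $u\ne v$. Exchanging the two sequences if necessary, we may
assume that $F-G$ attains a positive maximum at a point $x_0$. Choose
$c\in\R$ and an interval $V=[x_0-r,x_0+r]$, $r>0$, such that
\begin{equation}\label{eq:c}
G<c<F\quad\text{on }V,\qquad 0\notin V\setminus\{x_0\}.
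\end{equation}

\step2 By~\eqref{eq:FG} and~\eqref{eq:c}, $f(x,v)<c<f(x,u)$ a.e.\ on $V$. In
particular $u\ne v$ a.e.\ on $V$. On the other hand, since $x_0$ is a maximum
point of $F-G$,
\[
\int_{x_0-r}^{x_0}(v-u)\,dx\ge0\ge\int_{x_0}^{x_0+r}(v-u)\,dx .
\]
Hence $u<v$ on a set of positive measure in the left half of $V$, and $v<u$ on
a set of positive measure in the right half. Pick points $a<x_0<b$ in these
two sets at which both sequences converge to their limits and
$f(x,v)<c<f(x,u)$. The intermediate value theorem provides $k_a,k_b$ with
\[
u(a)<k_a<v(a),\qquad v(b)<k_b<u(b),\qquad f(a,k_a)=f(b,k_b)=c .
\]
Fix $n$ so large that
\[
u_n(a)<k_a<v_n(a),\qquad v_n(b)<k_b<u_n(b),\qquad G_n<c<F_n\ \text{ on }V .
\]

\step3 The constants $k_a$ and $k_b$ are barriers. Indeed, by~\eqref{eq:c} we
have $f(x-,k_a)=c$ for $x\in\,]a,x_0]$. For such $x$, \eqref{eq:ode} gives
\begin{align*}
u_n(x)=k_a&\quad\Longrightarrow\quad \ve_nu_n'(x-)=c-F_n(x)<0,\\
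v_n(x)=k_a&\quad\Longrightarrow\quad \mu_nv_n'(x-)=c-G_n(x)>0 .
\end{align*}
So there is no first point of $]a,x_0]$ where $u_n$ reaches $k_a$ from below,
or where $v_n$ reaches $k_a$ from above. Therefore
\begin{equation}\label{eq:left}
u_n(x_0)<k_a<v_n(x_0).
\end{equation}
Likewise $f(x+,k_b)=c$ for $x\in[x_0,b[$. On this interval $u_n'(x+)<0$
wherever $u_n=k_b$, and $v_n'(x+)>0$ wherever $v_n=k_b$. Since
$v_n(b)<k_b<u_n(b)$, there is no last point of $[x_0,b[$ where $u_n$ or $v_n$
equals $k_b$. Therefore
\[
v_n(x_0)<k_b<u_n(x_0),
\]
which contradicts~\eqref{eq:left}.
\end{proof}

\section{The vanishing viscosity limit for the semigroups}\label{sec:sg}

Following~\cite{GS}, we define the limit operator by its graph:
\begin{equation}\label{eq:A}
A\doteq\Big\{\Big(J_\lambda w,\ \frac{w-J_\lambda w}{\lambda}\Big):\
w\in D,\ \lambda>0\Big\}\subset D\times\Lone .
\end{equation}
By Theorem~\ref{th:res}, $A$ is single valued, with $Au=f(x,u)_x$ for
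$u\in\Dom(A)$. The rest is standard semigroup theory. In particular, Step~2
below is a special case of the Brezis--Pazy approximation theorem~\cite{BP}.

\begin{theorem}\label{th:main}
Assume \textbf{f)}. The operator $A$ is accretive and
$\overline{\Dom(A)}=D$. It generates a unique continuous semigroup of
contractions $S_t:D\to D$. For every $\bar u\in D$, the trajectories
$S^\ve_t\bar u$ and $S_t\bar u$ are weak solutions of~\eqref{eq:visc}
and~\eqref{eq:cl}, respectively, and
\begin{equation}\label{eq:conv}
\lim_{\ve\to0}\ \sup_{0\le t\le T}\|S^\ve_t\bar u-S_t\bar u\|=0
\qquad\text{for every }T>0 .
\end{equation}
\end{theorem}

\begin{proof}
The set $D_0\doteq D\cap\Cc(\R\setminus\{0\})$ is dense in $D$.
By~\eqref{eq:smooth}, for $\bar u\in D_0$ the number
$C_{\bar u}\doteq\sup_{0<\ve\le1}\|A^\ve\bar u\|$ is finite.

\step1 Each pair in~\eqref{eq:A} is the limit in $\Lone\times\Lone$ of the
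pairs $(J^\ve_\lambda w,A^\ve J^\ve_\lambda w)$. Hence~\eqref{eq:accr} passes
from $A^\ve$ to $A$. By definition $(I+\lambda A)J_\lambda w=w$ for $w\in D$,
so $D\subset\Ran(I+\lambda A)$ and the resolvent of $A$ coincides with
$J_\lambda$ on $D$. For $\bar u\in D_0$,
\[
\|J_\lambda\bar u-\bar u\|
=\lim_{\ve\to0}\|J^\ve_\lambda\bar u-J^\ve_\lambda(\bar u+\lambda A^\ve\bar u)\|
\le\lambda C_{\bar u}.
\]
Since $J_\lambda\bar u\in\Dom(A)\subset D$, letting $\lambda\to0$ shows that
$\overline{\Dom(A)}=D$. Theorem~\ref{th:CL} now yields the semigroup $S_t$ on
$D$, uniquely determined by~\eqref{eq:exp}.

\step2 Let $\bar u\in D_0$, $t>0$ and $\lambda=t/n$. By~\eqref{eq:CL} for
$A^\ve$, a telescopic sum and the contractivity of $J^\ve_\lambda$,
\[
\|S^\ve_t\bar u-S_t\bar u\|\le\frac{2tC_{\bar u}}{\sqrt n}
+\sum_{j=0}^{n-1}\big\|J^\ve_\lambda(J_\lambda)^j\bar u-(J_\lambda)^{j+1}\bar u\big\|
+\|(J_\lambda)^n\bar u-S_t\bar u\| .
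\]
For fixed $n$ the sum vanishes as $\ve\to0$, by Theorem~\ref{th:res}. Letting
then $n\to\infty$, we get $S^\ve_t\bar u\to S_t\bar u$. The convergence is
uniform on $[0,T]$, because by~\eqref{eq:CL} the maps $t\mapsto S^\ve_t\bar u$,
$0<\ve\le1$, have the common Lipschitz constant $2C_{\bar u}$. As $S^\ve_t$
and $S_t$ are contractions, \eqref{eq:conv} extends from $D_0$ to $D$.

\step3 Write $J^0_\lambda=J_\lambda$ and $S^0_t=S_t$. Fix $\ve\ge0$,
$\bar u\in D$, $t>0$ and $\varphi\in\Cc(\R)$. With $\lambda=t/n$, the
functions $u_j=(J^\ve_\lambda)^j\bar u\in D$ satisfy
$u_j-u_{j-1}+\lambda[f(x,u_j)-\ve u_{j,x}]_x=0$. Testing with $\varphi$ and
summing over $j=1,\dots,n$ gives
\[
\int_\R(u_n-\bar u)\varphi\,dx=\int_0^t\!\!\int_\R
\Big[f\big(x,u_{\lceil s/\lambda\rceil}\big)\varphi'
+\ve u_{\lceil s/\lambda\rceil}\varphi''\Big]dx\,ds .
\]
Let $n\to\infty$. By~\eqref{eq:euler} and dominated convergence,
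\[
\int_\R(S^\ve_t\bar u-\bar u)\varphi\,dx=\int_0^t\!\!\int_\R
\Big[f(x,S^\ve_s\bar u)\varphi'+\ve(S^\ve_s\bar u)\varphi''\Big]dx\,ds .
\]
This is the weak formulation of~\eqref{eq:visc} if $\ve>0$, and
of~\eqref{eq:cl} if $\ve=0$.
\end{proof}

\section{Concluding remarks}\label{sec:rem}

\begin{remark}
The jump conditions of \cite[Section~4]{GS} were not needed, but they can be
read from~\eqref{eq:ode}. Let $w\in D$ have bounded variation.
By~\eqref{eq:transl} so does $u=J_\lambda w$, and by~\eqref{eq:FG} its
one-sided limits $u^\pm$ at a point $x_0$ satisfy $f(x_0\pm,u^\pm)=F(x_0)$.
Suppose that $u^-<u^+$, the other case being symmetric. Choose $\ve_n\to0$ so
that $u_n=J^{\ve_n}_\lambda w$ converges a.e.\ and at $x_0$. Let $u^*$ be the
point of $[u^-,u^+]$ nearest to $\lim u_n(x_0)$.

If $u^-<k<u^*$, then $u_n(a)<k<u_n(x_0)$ for a.e.\ $a<x_0$ close to $x_0$ and
all large $n$. At the first point of $[a,x_0]$ where $u_n=k$,
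equation~\eqref{eq:ode} gives $f(x_0-,k)\ge F_n$. Let $n\to\infty$ and then
$a\to x_0$, and argue in the same way on the right of $x_0$. We obtain
\[
f(x_0-,k)\ge F(x_0)\ \text{ for }k\in[u^-,u^*],\qquad
f(x_0+,k)\ge F(x_0)\ \text{ for }k\in[u^*,u^+].
\]
This is Oleinik's condition if $x_0\ne0$, and the vanishing viscosity
interface condition if $x_0=0$.
\end{remark}

\begin{remark}
The same proof applies to a flux that is piecewise constant in $x$, with jumps
at $\xi_1,\dots,\xi_N$, provided that its branches are Lipschitz continuous,
vanish at $0$ and agree at $1$. In Lemma~\ref{lem:comp} one removes the
intervals $[\xi_i-h,\xi_i]$ and replaces $3h$ by $3Nh$. Elsewhere one replaces
the origin by the set $\{\xi_1,\dots,\xi_N\}$.
\end{remark}

\end{document}
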